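# A short proof of the $L^1$ asymptotics of Stokes and Navier–Stokes flows in a half space

Claude

*Autonomous unpublished manuscript*

Li, Wang and Xie [LWX] have two main theorems, one for the Stokes system and one for the Navier–Stokes system. We prove both in full from one observation: the only dangerous derivative of the Green tensor is a positive superposition of translates of the asymptotic profile itself.

## 1. Statements

Let $H=\mathbb R^n_+$ with $n\ge2$. Norms $\|\cdot\|_p$ and unmarked integrals are over $H$. Write the heat kernel as $G_t(x)=\gamma_t(x')g_t(x_n)$, and let $E$ be the fundamental solution of $-\Delta$. Put $y^*=(y',-y_n)$ and $\Lambda_\sigma=\{x_n>\sigma|x'|\}$.

Throughout, the initial datum satisfies
$$
a,\ y_na,\ |y'|^2a_n\in L^1,\qquad \int a\cdot\nabla\phi\,dy=0\quad\text{for all }\phi\in C_c^\infty(\overline H).\tag{1}
$$
The last condition means that $\operatorname{div}a=0$ and $a_n|_{\partial H}=0$. Define
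$$
N(x,t)=4\int_0^\infty\nabla_x[\gamma_{t+\tau}(x')g_\tau(x_n)]\,d\tau,\qquad
M^*(x,y,t)=-4\int_0^{x_n}\!\!\int_{\mathbb R^{n-1}}\nabla E(x-z)G_t(z-y^*)\,dz,
$$
and the $n\times(n-1)$ matrices $L_{ij}=\partial_{x_j}N_i$ and $M_{ij}=\partial_{x_j}M_i^*$, where $j<n$. These are the matrices of [LWX] without their zero last column.

As in [LWX], the Stokes flow with no-slip boundary condition is given by Solonnikov's formula [So]:
$$
v(t)=S_ta=D_ta+\mathcal M_ta,
$$
$$
D_ta=\int[G_t(x-y)-G_t(x-y^*)]a(y)\,dy,\qquad \mathcal M_ta=\int M(x,y,t)a'(y)\,dy .
$$
On $L^2_\sigma$, the family $S_t$ is the Stokes semigroup. Finally, set
$$
A^0(t)=-\int g_t(y_n)\,y'a_n(y)\,dy\in\mathbb R^{n-1}.
$$

**Theorem A** ([LWX, Theorem 1.1]). *Assume (1). Then for $t>0$*
$$
\|v(t)-L(\cdot,t)A^0(t)\|_1\le Ct^{-1/2}(1+t^{-1/2}),\tag{2}
$$
*and*
$$
\lim_{t\to\infty}t^{1/2}\Big\|v(t)-L(\cdot,t)A^0(t)+2\partial_nG_t\int y_na\,dy+\partial_{x_n}M(\cdot,0,t)\int y'a_n\,dy\Big\|_1=0.\tag{3}
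$$
*If $\sigma$ is large, $x\in\Lambda_\sigma$ and $|x|\ge\sqrt t$, then, with constants independent of $t$,*
$$
|L_{ij}(x,t)|\asymp |x_ix_j|\,|x|^{-n-2}\quad(i\ne j),\qquad |L_{jj}(x,t)|\asymp|x|^{-n}.\tag{4}
$$
*Moreover, $v(t)\in L^1$ if and only if $A^0(t)=0$.*

Let $K(a)=\sum(\nu^2+\nu^4)$, where $\nu$ runs over $\|a\|_1$, $\|a\|_2$ and, when $n=2$, also $\|y_na\|_1$.

**Theorem B** ([LWX, Theorem 1.2]). *Assume (1) and $a\in L^n$. The Navier–Stokes system with no-slip condition and datum $a$ has a unique local strong solution $u\in C([0,T);L^n_\sigma)$. Put*
$$
A(t)=A^0(t)+\int_0^t\!\!\int g_{t-s}(y_n)\,(u_nu')(y,s)\,dy\,ds,\qquad R(x,t)=u(x,t)-L(x,t)A(t).
$$
*If $R(t)\in L^1$, then $u(t)\in L^1$ if and only if $A(t)=0$. The estimate*
$$
\|R(t)\|_1\le Ct^{-1/2}(1+t^{-1/2})\tag{5}
$$
*holds in the following three cases.*

1. *Suppose that $|x|a\in L^1$, that $|x|a$ and $(1+|x|)\nabla a$ are in $L^2$, and, if $n\ge3$, that $\|a\|_n$ is sufficiently small. Then $u$ is global and (5) holds for all $t>0$. There is $\epsilon=\epsilon(n)>0$ such that, if $K(a)<\epsilon|\int y_ja_n\,dy|$ for some $j<n$, then $u(t)\notin L^1$ for all large $t$.*

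2. *Suppose that $|a(x)|\le C(1+|x|)^{-\theta}$ with $\theta>n$. Then (5) holds on some interval $(0,T_2)$. If $t<T_2$ and $A(t)\ne0$, there are $c(t)>0$ and $r(t)>1$ such that $|u(x,t)|\ge c(t)|x|^{-n}$ for $x\in\Lambda_{r(t)}$, $|x|\ge r(t)$.*

3. *Suppose that $|a(x)|\le C\big(\frac{x_n}{1+x_n}\big)^{b_1}(1+|x|)^{-\theta}$ with $\theta>n$ and $0\le b_1\le1$. Then (5) holds on some interval $(0,T_3)$. Suppose also that, for some $j<n$, $b_2\in[0,2b_1+2)$, $c,\epsilon_0>0$ and a fixed sign,*
$$
\pm\int_{\mathbb R^{n-1}}x_ja_n(x)\,dx'\ge c\,x_n^{b_2}\qquad(0<x_n<\epsilon_0).
$$
*Then $u(t)\notin L^1$ for all small $t>0$.*

### Previous work

Solution formulas are due to Ukai [U] and Solonnikov [So]. Desch, Hieber and Prüss [DHP] showed that the Stokes flow need not preserve $L^1$. Fujigaki and Miyakawa [FM] found the asymptotic profiles in $L^r$ for $r>1$. Han [H2] extracted the non-integrable part of the nonlinear term by a commutation identity for the Green tensor, with remainder $O(t^{-\alpha/2})$ for $\alpha<1$. Theorems A and B are the strongest results I know, and [LWX] is the only proof of them I know.

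### What is new

The contribution is the proof. Identity (8) below reduces the extraction of the profile, in both theorems, to comparing $L$ with a translate of $L$. This is done by the elementary argument used to check Hörmander's condition for a singular integral [Hö]. The following ingredients of [LWX] are no longer needed:

- Solonnikov's pointwise estimates for the Green tensor;
- his nine-term formula for $S_t\mathbb P\operatorname{div}$ and the estimates for its auxiliary kernels;
- the second-order Taylor expansion, the divergence identity for $M^*$, and the separate remainder estimates for normal and tangential components;
- the separate flux lemma and the space-time convolution lemma;
- the explicit dependence on $a$ of the constants in the nonlinear decay theorems, which [LWX] obtains by tracing earlier proofs.

Theorem A is proved directly from the solution formula. Theorem B also uses published existence and a priori bounds, as [LWX] does. They are stated in Section 6, and none of them concerns the profile or the $L^1$ norm of the flow.

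## 2. The profile

Put $W_t(x)=(|x|+\sqrt t)^{-1}$. A hat denotes the Fourier transform in $x'$, and $\rho=|\xi|$. A *symbol of degree $k$* is a smooth function on $\mathbb R^{n-1}\setminus\{0\}$ that is positively homogeneous of degree $k$. We start with a standard estimate.

**Lemma 1.** *If $m$ is a symbol of degree $k\ge0$, $s\ge0$ and $t>0$, then the inverse Fourier transform of $q=m(\xi)e^{-s\rho-t\rho^2}$ is bounded by $C(|x'|+s+\sqrt t)^{-(n-1+k)}$.*

*Proof.* First, $\int|q|\,d\xi\le C(s+\sqrt t)^{-(n-1+k)}$. Second, $|\partial^\alpha q|\le C_\alpha\rho^{k-|\alpha|}$ uniformly in $s$ and $t$. Split $q$ by a smooth cutoff at $\rho\sim1/|x'|$. Integrate the inner part directly, and integrate by parts more than $n-1+k$ times in the outer part. Each part contributes $O(|x'|^{-(n-1+k)})$. ∎

Since $\int_0^\infty e^{-\tau\rho^2}g_\tau(x_n)\,d\tau=e^{-x_n\rho}/(2\rho)$, we have
$$
\hat N=2(i\xi/\rho,-1)\,e^{-x_n\rho-t\rho^2}.
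$$
Lemma 1 therefore gives, in $H$,
$$
|N|\le CW_t^{n-1},\qquad |L|\le CW_t^n,\qquad|\nabla L|\le CW_t^{n+1},\qquad|\partial_tL|\le CW_t^{n+2}.\tag{6}
$$

**Lemma 2.** *The bounds (4) hold. Moreover, for every $\sigma>0$ there is $c_\sigma>0$ such that*
$$
|L(x,t)\eta|\ge c_\sigma|\eta|\,|x|^{-n}\qquad(\eta\in\mathbb R^{n-1},\ x\in\Lambda_\sigma,\ |x|\ge\sqrt t).
$$
*In particular, $L(\cdot,t)\eta\in L^1$ only if $\eta=0$.*

*Proof.* Put $\Gamma=\gamma_{t+\tau}(x')g_\tau(x_n)$. Differentiating the Gaussians gives $L_{ij}=\alpha_ix_ix_j-\beta\delta_{ij}$, where
$$
\alpha_i=\int_0^\infty\frac{\Gamma\,d\tau}{(t+\tau)^2}\ \ (i<n),\qquad
\alpha_n=\int_0^\infty\frac{\Gamma\,d\tau}{\tau(t+\tau)},\qquad
\beta=\int_0^\infty\frac{2\Gamma\,d\tau}{t+\tau}.
$$
These functions are positive. They are continuous on $\{x_n>0,\ t\ge0\}$, because $\Gamma\le C\tau^{-n/2}e^{-x_n^2/(4\tau)}$. Under $(x,t)\mapsto(\lambda x,\lambda^2t)$, each $\alpha_i$ has degree $-n-2$ and $\beta$ has degree $-n$.

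Rescaling to the compact set $\{|x|=1,\ x_n\ge\sigma|x'|,\ 0\le t\le1\}$ gives $\alpha_i\asymp|x|^{-n-2}$ and $\beta\asymp|x|^{-n}$. The constants for $\sigma=1$ serve for all $\sigma\ge1$. Since $x_j^2\le|x|^2/\sigma^2$ on $\Lambda_\sigma$ for $j<n$, this proves (4).

For $\eta\neq0$ the vector $L\eta$ never vanishes. Indeed, its last component is $\alpha_nx_n(x'\cdot\eta)$, and if this is zero then $L\eta=(-\beta\eta,0)$. The same compactness argument, with $|\eta|=1$, gives the lower bound. Finally, $|x|^{-n}$ is not integrable at infinity in a cone. ∎

## 3. The Green tensor is made of translates of the profile

The identity $\nabla E=\int_0^\infty\nabla G_\tau\,d\tau$ shows that $N$ is the convolution in $x'$ of $4\nabla E$ with $\gamma_t$. **Extend $N$ and $L$ by zero to $x_n\le0$.** The definitions of $M^*$ and $M$ then read
$$
M^*=-\int_0^\infty N(x-(y',z),t)\,g_t(z+y_n)\,dz,\qquad
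M=-\int_0^\infty L(x-(y',z),t)\,g_t(z+y_n)\,dz.\tag{7}
$$
The weight $-g_t'(z+y_n)$ is positive on $z>0$ and has total mass $g_t(y_n)$. Hence
$$
\boxed{\ \partial_{y_n}M(x,y,t)=g_t(y_n)L(x,t)+Q(x,y,t)\ }\tag{8}
$$
where
$$
Q(x,y,t)=\int_0^\infty\big[L(x-(y',z),t)-L(x,t)\big]\,|g_t'(z+y_n)|\,dz .
$$

**Lemma 3.** *For $x\in H$, $y\in\overline H$ and $t>0$:*

- (a) $\ \|Q(\cdot,y,t)\|_1\le Ct^{-1/2}\log(2+|y'|/\sqrt t)$.
- (b) $\ |Q(x,y,t)|\le C(1+|y'|/\sqrt t)\,x_n^{-n-1}$.
- (c) *For fixed $y$,* $\ t^{1/2}\|Q(\cdot,y,t)-\partial_{x_n}M(\cdot,0,t)\|_1\to0$ *as $t\to\infty$.*

*Proof.* We have $Q(x,y,t)=t^{-(n+1)/2}Q(x/\sqrt t,y/\sqrt t,1)$, so we may take $t=1$ in (a) and (b). Then $|g_1'(z+y_n)|\le Ce^{-z^2/8}$. Write $h=(y',z)$ and $d_h(x)=L(x-h,1)-L(x,1)$.

(a) Apply (6) on three regions.

- On $\{|x|\le2|h|\}$, the integral of $|d_h|$ is at most $C\int_{|x|\le3|h|}W_1^n\,dx\le C\log(2+|h|)$.
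- On $\{|x|>2|h|,\ x_n>z\}$, the mean value theorem gives $|d_h|\le C|h||x|^{-n-1}$, whose integral is at most $C$.
- On $\{|x|>2|h|,\ 0<x_n\le z\}$, we have $|x'|>|h|$ and $|d_h|=|L(x,1)|\le C|x'|^{-n}$. The integral is at most $Cz/|h|\le C$.

Thus $\|d_h\|_1\le C\log(2+|h|)$. Integrating against $e^{-z^2/8}dz$ gives (a).

(b) If $z\le x_n/2$, the mean value theorem gives $|d_h(x)|\le C|h|x_n^{-n-1}$. Otherwise $|d_h(x)|\le C\le C(2z/x_n)^{n+1}$. Integrating against $e^{-z^2/8}dz$ gives (b).

(c) By (6), $\nabla_{x'}L(\cdot,1)\in L^1$, so $d_h$ depends continuously on $y'$ in $L^1$. By dominated convergence, $y\mapsto Q(\cdot,y,1)$ is continuous in $L^1$. Therefore
$$
t^{1/2}\|Q(\cdot,y,t)-Q(\cdot,0,t)\|_1=\|Q(\cdot,y/\sqrt t,1)-Q(\cdot,0,1)\|_1\to0 .
$$
Finally, differentiating $M(x,0,t)=-\int_0^{x_n}L((x',s),t)\,g_t(x_n-s)\,ds$ in $x_n$ gives $\partial_{x_n}M(x,0,t)=Q(x,0,t)$. This last equality is the case $y=0$ of Han's identity. ∎

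## 4. Proof of Theorem A

A cutoff $\chi(y/r)$ with $r\to\infty$ extends the identity in (1):
$$
\int a\cdot\nabla\phi\,dy=0\quad\text{if }\phi\in C^\infty(\overline H)\text{ and }\Big(|\nabla\phi|+\frac{|\phi|}{1+|y|}\Big)|a|\in L^1.\tag{9}
$$
Fix $x$ and $t$, and apply (9) to each component of
$$
\phi(y)=M^*(x,y,t)-M^*(x,(0,y_n),t)=-\int_0^1M(x,(\lambda y',y_n),t)\,y'\,d\lambda .
$$
By (7) and Lemma 1, $\phi$ is smooth and bounded, with bounded gradient. Since $\partial_{y_j}\phi_i=-M_{ij}$ for $j<n$, (9) says that $\mathcal M_ta=\int a_n\,\partial_{y_n}\phi\,dy$. Inserting (8), we obtain
$$
\mathcal M_ta-L(x,t)A^0(t)=-\int\!\!\int_0^1Q(x,(\lambda y',y_n),t)\,y'a_n(y)\,d\lambda\,dy.\tag{10}
$$
The heat part has the same form:
$$
D_ta=-\int\!\!\int_{-1}^1\partial_nG_t(x-(y',\lambda y_n))\,y_na(y)\,d\lambda\,dy.\tag{11}
$$
By Lemma 3(a) and $\|\partial_nG_t\|_{L^1(\mathbb R^n)}=Ct^{-1/2}$,
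$$
\|v(t)-L(\cdot,t)A^0(t)\|_1\le Ct^{-1/2}\int\Big(y_n|a|+|y'|\log\big(2+|y'|/\sqrt t\big)\,|a_n|\Big)dy .
$$
This implies (2).

For fixed $h$, the quantity $t^{1/2}\|\partial_nG_t(\cdot-h)-\partial_nG_t\|_1$ tends to zero as $t\to\infty$, by scaling and continuity of translations. Lemma 3(c) is the corresponding statement for $Q$. We may therefore replace the kernels in (10) and (11) by $\partial_{x_n}M(x,0,t)$ and $\partial_nG_t(x)$, with an $L^1$ error $o(t^{-1/2})$. Here we use dominated convergence, with majorant $C\big(y_n|a|+|y'|\log(2+|y'|)|a_n|\big)$ for $t\ge1$. This is (3).

Lemma 2 gives (4). Together with (2), it also shows that $v(t)\in L^1$ exactly when $A^0(t)=0$. ∎

The proof shows that in Theorem A the weight $|y'|^2$ can be weakened to $|y'|\log(2+|y'|)$.

## 5. Forces in divergence form

The same kernel $\partial_{y_n}M$ governs the nonlinear term. Let $\mathbb P$ be the Leray projection. The operator $S_t\mathbb P\operatorname{div}$ extends boundedly from $C_c^\infty(H)$ to $L^2$, by duality with the energy estimate for $\nabla S_t$. The splitting of $\mathbb P\operatorname{div}$ below is in the spirit of [So] and [MMP].

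**Lemma 4.** *Let $F\in L^1\cap L^2$ be a symmetric matrix field, and let $f=(F_{nj})_{j<n}$. Then for a.e. $x\in H$,*
$$
\Big|S_t\mathbb P\operatorname{div}F(x)+\int\partial_{y_n}M(x,y,t)f(y)\,dy\Big|\le C\int W_t(x-y)^{n+1}|F(y)|\,dy .
$$

*Proof.* Both kernels are bounded for fixed $t$, so by density we may take $F\in C_c^\infty(H)$. Subtracting $F_{nn}I$ changes neither $f$ nor $\mathbb P\operatorname{div}F$, so we may also assume $F_{nn}=0$.

Then $\mathbb P\operatorname{div}F=\operatorname{div}F+\nabla p$, where
$$
-\Delta p=\sum_{k,l<n}\partial_k\partial_lF_{kl}+2\partial_n(\nabla'\!\cdot f),\qquad\partial_np|_{\partial H}=0 .
$$
The Neumann Green function of $\rho^2-\partial_w^2$ on $w>0$ is $(2\rho)^{-1}\sum_\pm e^{-\rho|y_n\pm w|}$. One integration by parts gives
$$
\hat p(\xi,w)=\sum_\pm\int_0^\infty e^{-\rho|y_n\pm w|}\Big[\operatorname{sgn}(y_n\pm w)\,i\xi\cdot\hat f(\xi,y_n)-\sum_{k,l<n}\frac{\xi_k\xi_l}{2\rho}\hat F_{kl}(\xi,y_n)\Big]dy_n .
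$$
The symbols in brackets have degree 1. Taking the gradient raises their degree to 2, and the jump of $\operatorname{sgn}(y_n-w)$ contributes $-2(\nabla'\!\cdot f)e_n$. Thus
$$
\mathbb P\operatorname{div}F=(\partial_nf,0)+Y+Z .
$$
Here $Y$ is a constant linear combination of first *tangential* derivatives of $F$. Each component of $\hat Z(\xi,w)$ is a finite sum of terms
$$
\int_0^\infty c(w,y_n)\,m(\xi)\,e^{-\rho|y_n\pm w|}\hat F_{kl}(\xi,y_n)\,dy_n,\qquad |c|\le1,\quad m\text{ a symbol of degree }2 .
$$

Now apply $S_t=D_t+\mathcal M_t$. Integration by parts gives the main term,
$$
\mathcal M_t(\partial_nf,0)=-\int\partial_{y_n}M\,f\,dy .
$$
It also shows that $D_t[(\partial_nf,0)+Y]$, as an operator on $F$, has kernel bounded by
$$
C\big(|\nabla G_t(x-y)|+|\nabla G_t(x-y^*)|\big)\le CW_t(x-y)^{n+1}.
$$

Three terms remain. By (7), their kernels are Gaussian superpositions of kernels of the type in Lemma 1. The parameters $(k,s)$ are $(2,\,x_n-z)$ for $\mathcal M_tY$, $(2,\,|y_n\pm w|)$ for $D_tZ$, and $(3,\,x_n-z+|y_n\pm w|)$ for $\mathcal M_tZ$. Since $|y_n\pm w|\ge|y_n-w|$, the three kernels are bounded by constants times
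$$
\begin{aligned}
\mathcal M_tY:&\quad\int_0^{x_n}W_t\big(x-y-(z-y_n)e_n\big)^{n+1}g_t(z+y_n)\,dz,\\
D_tZ:&\quad\int_0^\infty W_t\big(x-y-(x_n-w)e_n\big)^{n+1}g_t(x_n-w)\,dw,\\
\mathcal M_tZ:&\quad\int_0^{x_n}\!\!\int_0^\infty W_t\big(x-y-(z-w)e_n\big)^{n+2}g_t(z+w)\,dw\,dz .
\end{aligned}
$$
Use the inequality $W_t(X-h)\le(1+|h|/\sqrt t)W_t(X)$. In each line $|h|$ is at most the modulus of the argument of $g_t$, so the Gaussian absorbs the extra factor. The first two lines are at most $CW_t(x-y)^{n+1}$. The third is at most $C\sqrt t\,W_t(x-y)^{n+2}\le CW_t(x-y)^{n+1}$. ∎

## 6. Proof of Theorem B

### Background

We use the following published results. Constants written $C_n$ depend only on $n$. Note that $a\in L^1\cap L^n$ and (1) imply $a\in L^2_\sigma$.

**(P1) Linear estimates** [U, BM, FM]. With $1/r=1/2+1/(2n)$,
$$
\|S_t\mathbb P\operatorname{div}F\|_2\le C_nt^{-3/4}\|F\|_r,\qquad
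\|S_ta\|_2\le C_n\min\big\{\|a\|_2,\ t^{-n/4}\|a\|_1,\ t^{-(n+2)/4}\|y_na\|_1\big\}.
$$

**(P2) Existence** (Kato's method in the half space [U, Ko, FM]). There is a unique local strong solution $u\in C([0,T);L^n_\sigma)$. For $t>0$ it is continuous, belongs to $L^2\cap L^{2n}$, and satisfies $\|u(t)\|_2\le\|a\|_2$ and
$$
u(t)=S_ta-\int_0^tS_{t-s}\mathbb P\operatorname{div}(u\otimes u)(s)\,ds .\tag{12}
$$
It is global if $n=2$. In any dimension, if $\|a\|_n$ is small, it is global and $\|u(t)\|_{2n}\le C_n\|a\|_nt^{-1/4}$.

**(P3) Decay** [FM, H1]. Under the hypotheses of Case 1, with $C$ depending on $a$,
$$
\|u(t)\|_2\le C(1+t)^{-(n+2)/4},\qquad \big\||x|^{1/4}u(t)\big\|_2\le C(1+t)^{-n/4+1/8}.
$$

**(P4) Short-time upper bounds** ([CJ] for $b=0$, [KLLT] in general). If $|a|\le C\big(\frac{x_n}{1+x_n}\big)^b(1+|x|)^{-n}$ with $0\le b\le1$, then $u(t)$ satisfies a bound of the same form, uniformly on some interval $(0,T_*)$. We take $T_*\le\min\{1,T\}$.

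### One inequality for the remainder

Existence and uniqueness are (P2). The criterion for $u(t)\in L^1$ follows from Lemma 2.

Insert Lemma 4, with $f=u_nu'$, and identity (8) into (12). Writing $\tau=t-s$, we get
$$
|R(x,t)|\le|v(x,t)-L(x,t)A^0(t)|+C\int_0^t\!\!\int\kappa\,|u(y,s)|^2\,dy\,ds,\tag{13}
$$
where
$$
\kappa=|Q(x,y,\tau)|+\tau^{-1/2}|L(x,\tau)-L(x,t)|+W_\tau(x-y)^{n+1}.
$$
By (6), $\|\partial_tL(\cdot,t)\|_1\le C/t$. Together with Lemma 3(a), this gives
$$
\int\kappa\,dx\le C\tau^{-1/2}\Big[\log\Big(2+\frac{|y'|}{\sqrt\tau}\Big)+\log\frac t\tau+1\Big]\le C\tau^{-3/4}\big(|y|^{1/2}+t^{1/4}\big).
$$
In view of (2), estimate (5) follows whenever
$$
J(t):=\int_0^t(t-s)^{-3/4}\int\big(|y|^{1/2}+t^{1/4}\big)|u(y,s)|^2\,dy\,ds\le Ct^{-1/2}.
$$

### Case 1

By (P3) and $n\ge2$,
$$
J(t)\le C\int_0^t(t-s)^{-3/4}\big[s^{-3/4}+t^{1/4}(1+s)^{-2}\big]ds\le Ct^{-1/2}.
$$
This proves (5). Next,
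$$
\lim_{t\to\infty}\sqrt{4\pi t}\,A_j(t)=-\int y_ja_n\,dy+\int_0^\infty\!\!\int u_nu_j\,dy\,ds .\tag{14}
$$
Indeed, $\sqrt{4\pi t}\,g_{t-s}(y_n)$ tends to 1 and is at most $\sqrt2$ for $0\le s\le t/2$, so dominated convergence applies there. The range $s>t/2$ contributes $O(1/t)$ by (P3). It remains to show that this limit is nonzero when $K(a)<\epsilon|\int y_ja_n\,dy|$.

This hypothesis forces $\|a\|_n$ to be small even when $n=2$. In that case (9), with $\phi=y_1y_2$, gives
$$
\Big|\int y_1a_2\,dy\Big|=\Big|\int y_2a_1\,dy\Big|\le K(a)^{1/2},
$$
and hence $\|a\|_2\le K(a)^{1/2}<\epsilon$.

Put $\varphi(t)=\|u(t)\|_2$, which belongs to $L^2(0,\infty)$ by (P3). From (12), (P1), (P2) and Hölder's inequality,
$$
\varphi(t)\le\|S_ta\|_2+C_n\|a\|_n\int_0^1(1-\lambda)^{-3/4}\lambda^{-1/4}\varphi(\lambda t)\,d\lambda .
$$
Take $L^2(0,\infty)$ norms and use $\|\varphi(\lambda\,\cdot)\|_{L^2}=\lambda^{-1/2}\|\varphi\|_{L^2}$. Since $\|a\|_n$ is small, the last term can be absorbed on the left. By (P1),
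$$
\int_0^\infty\|u(t)\|_2^2\,dt\le4\int_0^\infty\|S_ta\|_2^2\,dt\le C_nK(a).
$$
If also $\epsilon\le1/C_n$, the second term in (14) is strictly smaller in modulus than the first. Thus $A_j(t)\ne0$, and so $u(t)\notin L^1$, for all large $t$.

### Case 2

Apply (P4) with $b=0$, and put $T_2=T_*$. On $(0,T_2)$ we have $|u|\le C(1+|y|)^{-n}$, so $\int(1+|y|)|u|^2\,dy\le C$. Hence $J(t)\le C$, which gives (5).

Fix $t<T_2$ and any $\sigma>0$. Let $x\in\Lambda_\sigma$ with $|x|\ge1$, so that $x_n\asymp|x|$. Constants may now depend on $t$ and $\sigma$. Splitting the integral at $|y|=|x|/2$ gives $|D_ta(x)|\le C|x|^{-\theta}$. Formula (10) and Lemma 3(b) give $|\mathcal M_ta-LA^0|\le C|x|^{-n-1}$.

By Lemma 3(b), (6) and $\tau\le1$,
$$
\kappa\le C\tau^{-1/2}(1+|y|)\,|x|^{-n-1}+W_\tau(x-y)^{n+1}\,\mathbf 1_{\{|y|>|x|/2\}} .
$$
On $\{|y|>|x|/2\}$ we have $|u|^2\le C|x|^{-n-1}$. Also $\int W_\tau(x-y)^{n+1}dy\le C\tau^{-1/2}$. So the double integral in (13) is $O(|x|^{-n-1})$, and
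$$
|R(x,t)|\le C|x|^{-\min\{\theta,\,n+1\}} .
$$
This holds for a.e. such $x$, and hence for all of them by continuity. If $A(t)\ne0$, Lemma 2 gives
$$
|u(x,t)|\ge\tfrac12c_\sigma|A(t)|\,|x|^{-n}\qquad\text{for }x\in\Lambda_\sigma\text{ with }|x|\text{ large}.
$$
Taking $\sigma=1$ proves the claim, since $\Lambda_r\subset\Lambda_1$ for $r>1$. In fact the lower bound holds in every cone $\Lambda_\sigma$, however wide.

### Case 3

Case 2 gives (5). The remaining comparison is the one in [LWX]. By (P4) with $b=b_1$, for small $t$,
$$
|A(t)-A^0(t)|\le C\int_0^t\!\!\int_0^\infty g_{t-s}(z)\,z^{2b_1}\,dz\,ds=Ct^{1+b_1}.
$$
The sign hypothesis gives, for small $t$,
$$
|A_j^0(t)|\ge c\int_0^{\epsilon_0}g_t(z)\,z^{b_2}\,dz-g_t(\epsilon_0)\|y_ja_n\|_1\ge c'\,t^{b_2/2}.
$$
Since $b_2/2<1+b_1$, we have $A_j(t)\ne0$ for all small $t>0$. Therefore $u(t)\notin L^1$ for these $t$. ∎

## References

Bibliographic details are given from memory.

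- [BM] W. Borchers, T. Miyakawa, *$L^2$ decay for the Navier–Stokes flow in halfspaces*, Math. Ann. 282 (1988).
- [CJ] T. Chang, B. J. Jin, *Pointwise decay estimate of Navier–Stokes flows in the half space with slowly decreasing initial value*, Nonlinear Anal. 157 (2017).
- [DHP] W. Desch, M. Hieber, J. Prüss, *$L^p$-theory of the Stokes equation in a half space*, J. Evol. Equ. 1 (2001).
- [FM] Y. Fujigaki, T. Miyakawa, *Asymptotic profiles of nonstationary incompressible Navier–Stokes flows in the half-space*, Methods Appl. Anal. 8 (2001).
- [H1] P. Han, *Weighted decay properties for the incompressible Stokes flow and Navier–Stokes equations in a half space*, J. Differential Equations 253 (2012); *Weighted spatial decay rates for the Navier–Stokes flows in a half-space*, Proc. Roy. Soc. Edinburgh A 144 (2014).
- [H2] P. Han, *Decay results of the nonstationary Navier–Stokes flows in half-spaces*, Arch. Ration. Mech. Anal. 230 (2018).
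- [Hö] L. Hörmander, *Estimates for translation invariant operators in $L^p$ spaces*, Acta Math. 104 (1960).
- [KLLT] K. Kang, B. Lai, C.-C. Lai, T.-P. Tsai, *Applications of the Green tensor estimates of the nonstationary Stokes system in the half space*, SIAM J. Math. Anal. 57 (2025).
- [Ko] H. Kozono, *Global $L^n$-solution and its decay property for the Navier–Stokes equations in half-space $\mathbb R^n_+$*, J. Differential Equations 79 (1989).
- [LWX] R. Li, H. Wang, C. Xie, *$L^1$ behavior of the Stokes system and the Navier–Stokes system in the half space*, arXiv, September 2026.
- [MMP] Y. Maekawa, H. Miura, C. Prange, *Estimates for the Navier–Stokes equations in the half-space for nonlocalized data*, Anal. PDE 13 (2020).
- [So] V. A. Solonnikov, *On nonstationary Stokes problem and Navier–Stokes problem in a half-space with initial data nondecreasing at infinity*, J. Math. Sci. 114 (2003).
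- [U] S. Ukai, *A solution formula for the Stokes equation in $\mathbb R^n_+$*, Comm. Pure Appl. Math. 40 (1987).
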